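\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A Bernstein Type Result for Hamiltonian\\ Stationary Lagrangian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an entire Hamiltonian stationary Lagrangian graph in $\C^n$ is special Lagrangian whenever the products $\lambda_i\lambda_j$ of the eigenvalues of its Hessian are bounded below. The bound and the dimension are arbitrary, and no slope, semiconvexity or growth assumption is made. As a consequence, the Bernstein theorems of Tsui--Wang, Warren--Yuan and Ding hold without minimality. We also find a further region of the Lagrangian Grassmannian with the Bernstein property.
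\end{abstract}

\section{Introduction}

By Bernstein's theorem, the only entire minimal graphs in $\R^3$ are planes. In higher codimension such a conclusion requires a condition on the Gauss map. Tsui and Wang \cite{tw} found one for minimal Lagrangian submanifolds of $\C^n$ with bounded slope; see also Jost--Xin \cite{jx}. In this note we extend their theorem to Hamiltonian stationary graphs, with no bound on the slope.

Let $n\ge2$. An \emph{entire graph} will mean $\Sigma=\{x+iDu(x):x\in\R^n\}$ for a smooth function $u:\R^n\to\R$. Let $\lambda_i$ be the eigenvalues of $D^2u$, and put $\theta_i=\arctan\lambda_i$ and $\Theta=\sum_i\theta_i$. The form $dz=dz^1\wedge\dots\wedge dz^n$ restricts to $e^{i\Theta}$ times the volume form of $\Sigma$, and the mean curvature vector is $H=J\nabla\Theta$ \cite{hl}. Thus $\Sigma$ is minimal, or special Lagrangian, exactly when $\Theta$ is constant. It is \emph{Hamiltonian stationary} \cite{oh} if its volume is critical under compactly supported variations of $u$. This is the fourth order equation
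\begin{equation}\label{hs}
\Delta\Theta=0,
\end{equation}
where $\nabla$ and $\Delta$ refer to the induced metric.

We identify a symmetric matrix with its graph in the Lagrangian Grassmannian, so that $D^2u$ is the Gauss map. Let $\Xi_K$ be the set of symmetric matrices whose eigenvalues satisfy $\lambda_i\lambda_j\ge-K$ for all $i,j$. Up to a unitary motion, Theorem A of \cite{tw} says that an entire special Lagrangian graph with Gauss map in a bounded subset of $\Xi_1$ is affine. Yuan \cite{y} treated convex $u$ with no bound on $D^2u$. For bounded $D^2u$, Warren and Yuan \cite{wy} enlarged $\Xi_1$ to the region
\begin{equation}\label{wy}
3+\lambda_i^2+2\lambda_i\lambda_j\ge0\quad\text{for all } i,j.
\end{equation}
Ding \cite[Theorems 1.1 and 1.2]{d} removed the bound. He proved the following for every entire special Lagrangian graph $\Sigma$.
\begin{enumerate}
\item[(D1)] If (\ref{wy}) holds everywhere, then $\Sigma$ is affine.
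\item[(D2)] If $D^2u\in\Xi_K$ everywhere, then $\Sigma$ is affine or $|D^2u|\le c(n,K)$.
\end{enumerate}

Less is known about (\ref{hs}). Mese \cite{m} considered surfaces under a volume growth assumption. Warren \cite{w} proved that $\Theta$ is constant if $u$ is semiconvex. Like \cite{y} and \cite{d}, he uses a one-sided bound on $D^2u$ to rotate $\Sigma$ into a graph of bounded slope. When $\Theta$ is constant, $D^2u\in\Xi_K$ implies such a bound. When $\Theta$ varies, this approach is not available even for $\Xi_1$. The closure of $\Xi_1$ contains the loop $\operatorname{diag}(s,0,\dots,0)$, $s\in\R\cup\{\infty\}$, which has Maslov index one and lies in no graphical chart. Nevertheless the following holds.

\vskip 10pt \noindent {\bf Theorem A} {\it Let $\Sigma$ be an entire Hamiltonian stationary graph in $\C^n$. If $\lambda_i\lambda_j\ge-1$ everywhere for all $i,j$, or more generally if (\ref{wy}) holds everywhere, then $\Sigma$ is affine. For $n\le4$ it is enough that the products $\lambda_i\lambda_j$ are bounded below.} \vskip 10pt

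This follows from our main result, in which there is no restriction on the constant or on the dimension.

\vskip 10pt \noindent {\bf Theorem B} {\it Let $\Sigma$ be an entire Hamiltonian stationary graph in $\C^n$. Suppose there are a number $K$ and a constant symmetric matrix $S$ such that $D^2u-S\in\Xi_K$ everywhere. Then $\Sigma$ is special Lagrangian. If $S=0$, then moreover $\Sigma$ is affine or $|D^2u|\le c(n,K)$.} \vskip 10pt

So whenever a subset of some $\Xi_K$ has the Bernstein property for special Lagrangian graphs of bounded slope, it has that property for all entire Hamiltonian stationary graphs. Taking $S$ to be a negative multiple of the identity recovers Warren's result for (\ref{hs}).

The region $\Xi_1$ can also be written as $|\theta_i-\theta_j|\le\pi/2$. Theorem C, at the end of the paper, raises this angle to about $105.2^\circ$ for graphs as in Theorem B. To our knowledge this is new even for special Lagrangian graphs of bounded slope.

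We do not determine the largest $K$ for which $\Xi_K$ forces flatness when $n\ge5$. In those dimensions there are non-flat special Lagrangian cones of bounded slope \cite{bos}. We also do not treat complete immersed submanifolds that are not entire graphs.

Theorem B is proved by studying the sign of $\la x-x',Du(x)-Du(x')\ra$ on steep chords of $\Sigma$ (when $S=0$). An injectivity theorem for planar maps, due to Cobo, Gutierrez and Llibre \cite{cgl}, shows that this quantity never vanishes. A maximum principle then shows that its sign is stable under perturbation of the chord. This replaces the rotation, and it yields Euclidean volume growth. If $\Theta$ were not constant, a blow-down of $\Sigma$ would contain two special Lagrangian cones, and the same sign property rules this out. The link between the Liouville property and indecomposability of limit currents goes back to Bombieri and Giusti \cite{bg}. For standard facts on currents and varifolds, including Allard's theorem, we refer to \cite{s}.

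\section{Proof of Theorems}

Let $\Sigma$ be as in Theorem B. We may assume $K\ge1$, and we put $\kappa=\sqrt K$. Write the points of $\C^n$ as $z=x+i(y+Sx)$, and use $(x,y)$ as coordinates. The K\"ahler form is still $\sum dx^i\wedge dy^i$, and
\[
\Sigma=\{y=Dw(x)\},\qquad w=u-\tfrac12\la Sx,x\ra,\qquad D^2w\in\Xi_K.
\]
The norm $|z|$, balls $B_r(p)$ and volumes refer to the Euclidean metric of $\C^n$. Thus $|x|\le|z|$, and $|z|$ is comparable to $|x|+|y|$. Unless otherwise indicated, constants depend only on $n$, $K$ and $S$. Every translate and dilate of $\Sigma$ satisfies the same hypotheses.

Put $Q(z)=\la x,y\ra$ and $\Theta_0=\operatorname{tr}\arctan S$. The coordinates of a point $a$ are denoted by $(x_a,y_a)$. We begin with tangent vectors.

\begin{pro}\label{tangent}
There are $t\ge3\kappa$ and $\delta>0$ with the following property. If a tangent vector $(\dot x,\dot y)$ of $\Sigma$ satisfies $|\dot y|>t|\dot x|$, then $|\Theta-\Theta_0|\ge\delta$ and $(\Theta-\Theta_0)\la\dot x,\dot y\ra>0$ at that point.

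In particular $D^2w\ge-t$ where $\Theta>\Theta_0-\delta$, and $D^2w\le t$ where $\Theta<\Theta_0+\delta$.
\end{pro}

\begin{proof}
Let $\alpha$ and $-\beta$ be the largest and smallest eigenvalues of $D^2w$. Changing the signs of $u$ and $S$ if necessary, we assume $\alpha\ge\beta$. Then $\alpha>t$ and $\alpha\beta\le K$. From $(\alpha-D^2w)(D^2w+\beta)\ge0$ we get
\[
(\alpha-\beta)\la\dot x,\dot y\ra\ge|\dot y|^2-K|\dot x|^2>0 .
\]
If $e$ is a unit eigenvector for $\alpha$, then $D^2w\ge e\otimes e-(K/t)I$. Hence
\[
\Theta\ge\operatorname{tr}\arctan(S+e\otimes e)-nK/t .
\]
The first term is at least $\Theta_0+2\delta$ for some $\delta>0$ independent of $e$. Now take $t$ large.
\end{proof}

The next statement passes from tangent vectors to chords. It does not use (\ref{hs}).

\begin{pro}\label{chord}
If $a,b\in\Sigma$ and $Q(a-b)=0$, then $|y_a-y_b|\le\kappa|x_a-x_b|$.
\end{pro}

\begin{proof}
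The main theorem of \cite{cgl} states that a $C^1$ map $X:\R^2\to\R^2$ is injective if, for some $\epsilon>0$, no eigenvalue of $DX$ at any point lies in the real interval $(-\epsilon,\epsilon)$.

Suppose the inequality fails. Let $\phi$ be the restriction of $w$ to the affine plane through $x_a$ spanned by the nonzero orthogonal vectors $x_a-x_b$ and $y_a-y_b$. The eigenvalues of $D^2\phi$ lie between the extreme eigenvalues of $D^2w$, so $\det D^2\phi\ge-K$. Let $J_0$ be a rotation of the plane by a right angle. Then $x_a-x_b=\sigma J_0(y_a-y_b)$ with $|\sigma|\kappa<1$, so $X=x-\sigma J_0D\phi$ takes the same value at $x_a$ and $x_b$.

The matrix $J_0D^2\phi$ has trace zero and determinant at least $-K$. Every real eigenvalue of $DX$ is therefore at least $1-|\sigma|\kappa>0$. This contradicts \cite{cgl}.
\end{proof}

So $Q$ has a sign on every steep chord. The main step is to show that (\ref{hs}) makes this sign stable.

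\begin{pro}\label{stable}
There is a constant $L$ such that, if $a,b,c\in\Sigma$ satisfy
\[
|y_c-y_a|\ge3\kappa|x_c-x_a|\quad\text{and}\quad|c-a|>L|a-b|,
\]
then $Q(c-a)\,Q(c-b)>0$.
\end{pro}

\begin{proof}
Suppose this fails with $L=j$ for graphs $\Sigma_j$ and points $a_j=0$, $b_j$, $c_j$. Put
\[
E_j=\{z\in\Sigma_j:Q(z)Q(z-b_j)\le0\},\qquad \ell(z)=|y|^2-4K|x|^2 .
\]
Fix a compact path in $\Sigma_j$ from $0$ to $b_j$. For each $z\in E_j$ there is a point $d$ on this path with $Q(z-d)=0$. By Proposition \ref{chord}, $|y|\le\kappa|x|+C_j$ on $E_j$. Hence $\ell$ attains its maximum over $E_j$ at some point $m_j$. Since $c_j\in E_j$, we have $\ell(m_j)\ge\ell(c_j)\ge|c_j|^2/C>0$, and so $|b_j|\le C|m_j|/j$.

Dilate so that $|m_j|=1$. Then $b_j\to0$, and along a subsequence $m_j\to m$, where $|y_m|\ge2\kappa|x_m|$ and $y_m\ne0$. Let $U$ be the closed ball about $m$ of a small radius $\rho$. For large $j$, Proposition \ref{chord} shows that $Q(z)Q(z-b_j)$ has no zero on $\Sigma_j\cap U$. So $W_j=E_j\cap U$ is compact and is open in $\Sigma_j\cap U$. Define $\ell_j=\ell-\ell(m_j)-|z-m_j|^2$. On $W_j$ we have
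\begin{equation}\label{small}
|Q(z)|\le|Q(z)-Q(z-b_j)|\le C|b_j|\to0,\qquad \ell_j\le-|z-m_j|^2 .
\end{equation}

The Poisson bracket of $Q$ and $\ell$ is $2|y|^2+8K|x|^2$, which is positive at $m$. For small $\rho$, the bracket of $Q$ and $\ell_j$ is thus bounded away from zero on $U$. The K\"ahler form vanishes on the normal spaces of $\Sigma_j$, so the ambient gradients of $Q$ and $\ell_j$ cannot both be almost normal. Together with $|H|=|\nabla\Theta|$, this gives constants $\eta,C_0>0$ independent of $j$ such that, on $W_j$,
\begin{equation}\label{bracket}
|\nabla Q|+|\nabla\ell_j|\ge2\eta,\qquad |\Delta Q|+|\Delta\ell_j|\le C_0(1+|\nabla\Theta|).
\end{equation}

Consider
\[
G=e^{\Lambda\Theta}+N\ell_j+N'Q^2 .
\]
Here $\Lambda=6C_0/\eta$, and $N$ is so large that $N\rho^2/8\ge e^{\Lambda n\pi/2}$ and $N\eta/2\ge\Lambda e^{\Lambda n\pi/2}$. The constant $N'$ is fixed below, and then $j\to\infty$. We have $G(m_j)>0$, while $G<0$ on $W_j\cap\partial U$ by (\ref{small}). So $G$ has an interior maximum on $W_j$. At that point
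\begin{equation}\label{first}
\Lambda e^{\Lambda\Theta}\nabla\Theta=-N\nabla\ell_j+o(1).
\end{equation}
In particular $|\nabla\Theta|\le C_1$ for large $j$, with $C_1$ independent of $N'$. By (\ref{hs}), (\ref{small}) and (\ref{bracket}),
\begin{equation}\label{second}
0\ge\Delta G\ge\Lambda^2e^{\Lambda\Theta}|\nabla\Theta|^2-C_0N(1+|\nabla\Theta|)+2N'|\nabla Q|^2-o(1).
\end{equation}

Choose $N'$ with $2N'\eta^2>C_0N(1+C_1)+1$. Then (\ref{second}) forces $|\nabla Q|<\eta$, and hence $|\nabla\ell_j|\ge\eta$. Now (\ref{first}) gives $\Lambda e^{\Lambda\Theta}|\nabla\Theta|\ge N\eta/2$. It follows that $|\nabla\Theta|\ge1$ and
\[
\Lambda^2e^{\Lambda\Theta}|\nabla\Theta|^2\ge3C_0N|\nabla\Theta|\ge C_0N(1+|\nabla\Theta|)+C_0N .
\]
This contradicts (\ref{second}).
\end{proof}

In place of a single graphical chart we use finitely many linear projections. Let $A$ be a skew-symmetric matrix with $\|A\|\le1/(2t)$. We call $F=x-Ay$ a projection of the \emph{first kind}. Suppose also that $e$ is a unit vector with $Ae=0$. Write $x_e=\la x,e\ra$ and $y_e=\la y,e\ra$, and let $\Pi$ be the component of $x-Ay$ in $e^\perp$. We call $F=(\Pi,y_e)$ a projection of the \emph{second kind}, and we call the sets $\gamma_\xi=\Sigma\cap\{\Pi=\xi\}$ its curves.

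\begin{pro}\label{proj}
\emph{(a)} A projection of the first kind is an injective immersion on $\Sigma$. Consequently each $\gamma_\xi$ is a properly embedded one-dimensional manifold, possibly disconnected, on which $s=x_e$ is an injective parameter.

\emph{(b)} There is a constant $R$ such that any two points of $\Sigma\cap B_r(p)$ with the same image under a projection of the second kind are joined by an arc of their curve $\gamma_\xi$ inside $B_{Rr}(p)$.

\emph{(c)} There is a finite family $\mathcal F$ of projections of the two kinds such that the sum of their absolute Jacobians is at least $1/C$ on every Lagrangian plane.
\end{pro}

\begin{proof}
(a) A nonzero vector with $x=Ay$ has $Q=0$ and $|y|>t|x|$. By Propositions \ref{tangent} and \ref{chord}, it is neither a tangent vector nor a chord of $\Sigma$. The second assertion follows from $x-Ay=\Pi+x_ee$.

(b) We may assume $B_r(p)=B_1$. Any two points $a,c$ of $\gamma_\xi$ satisfy
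\begin{equation}\label{fiber}
x_c-x_a=(s_c-s_a)e+A(y_c-y_a),\quad Q(c-a)=(s_c-s_a)(y_e(c)-y_e(a)).
\end{equation}
Let $a,b\in\gamma_\xi\cap B_1$, with $y_e(a)=y_e(b)$ and $s_a<s_b$. Follow $\gamma_\xi$ from $a$ in the direction of increasing $s$. If it does not reach $b$ inside $B_R$, it meets $\partial B_R$ at a point $c$ with $s_a<s_c<s_b$. By (\ref{fiber}), $|x_c-x_a|\le2+|y_c-y_a|/(2t)$. So Proposition \ref{stable} applies to $a,b,c$ if $R$ is large. This is impossible, since
\[
Q(c-a)Q(c-b)=(s_c-s_a)(s_c-s_b)(y_e(c)-y_e(a))^2\le0 .
\]

(c) Let $I\subset\{1,\dots,n\}$. If $|I|$ is even, let $A_0$ be an orthogonal complex structure on $\R^I$, extended by zero, and take the projection of the first kind with $A=\sigma A_0$. If $|I|$ is odd, choose $k\in I$, define $A_0$ in the same way on $\R^{I\setminus\{k\}}$, and take the projection of the second kind with $e=e_k$.

In both cases the pull-back of the volume form of $\R^n$ is a polynomial in $\sigma$ of degree at most $n$, with leading coefficient $\pm dx^{I^c}\wedge dy^I$. Let $\mathcal F$ consist of these projections for all $I$ and for $n+1$ values of $\sigma\in[0,1/(2t)]$. Then each $dx^{I^c}\wedge dy^I$ is a linear combination of the pull-backs. On any Lagrangian plane at least one of the forms $dx^{I^c}\wedge dy^I$ is nonzero \cite[\S41]{ar}. The claim follows from the compactness of the Lagrangian Grassmannian.
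\end{proof}

Let $\mu$ denote the volume measure of $\Sigma$, regarded as a measure on $\C^n$.

\begin{pro}\label{volume}
For all $p\in\C^n$ and $r>0$,
\[
\mu(B_r(p))\le Cr^n,\qquad\int_{B_r(p)}|H|^2d\mu\le Cr^{n-2}.
\]
\end{pro}

\begin{proof}
Since $\Theta$ is bounded and harmonic, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\int_{B_r(p)}|\nabla\Theta|^2d\mu\le Cr^{-2}\mu(B_{2r}(p)).
\end{equation}
So only the first estimate needs proof. By Proposition \ref{proj}(c),
\[
\mu(B_1)\le C\sum_{F\in\mathcal F}\int_{B_1}|\operatorname{Jac}F|\,d\mu .
\]
The terms of the first kind are bounded, because those projections are injective.

Let $F$ be of the second kind, and put $\chi=\max\{-1,\min\{1,(\Theta-\Theta_0)/\delta\}\}$. Use a dot for $d/ds$ along $\gamma_\xi$. Then $\dot x=e+A\dot y$ and $\la\dot x,\dot y\ra=\dot y_e$. If $|\dot y_e|>2t$, then $|\dot x|\le1+|\dot y|/(2t)<|\dot y|/t$, and Proposition \ref{tangent} gives $\chi=\operatorname{sign}\dot y_e$. In all cases, therefore,
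\begin{equation}\label{sign}
|\dot y_e|\le\chi\dot y_e+4t .
\end{equation}

Let $\gamma^k$ be the components of $\gamma_\xi\cap B_R$, and put $Y_k=y_e(\gamma^k\cap B_1)$. By Proposition \ref{proj}(b), the $Y_k$ are disjoint subsets of a fixed bounded interval. The function $g_k(\tau)=|Y_k\cap(-\infty,\tau)|$ takes values in $[0,|Y_k|]$. Multiply (\ref{sign}) by $\mathbf 1_{Y_k}(y_e)$ and integrate by parts on $\gamma^k$. This gives
\[
\begin{split}
\int_{\gamma^k\cap B_1}|dy_e|&\le\int_{\gamma^k}\chi\,d\big(g_k(y_e)\big)+4t|s(\gamma^k)|\\
&\le|Y_k|\Big(2+\int_{\gamma^k}|d\chi|\Big)+4t|s(\gamma^k)| .
\end{split}
\]
The intervals $s(\gamma^k)$ are disjoint and lie in $[-R,R]$. Summing over $k$, we obtain
\[
\int_{\gamma_\xi\cap B_1}|dy_e|\le C+C\int_{\gamma_\xi\cap B_R}|d\chi| .
\]
Integrate over $\xi\in\Pi(B_1)$, use the coarea formula, and sum over $\mathcal F$. The result is
\[
\mu(B_1)\le C+C\int_{B_R\cap\{|\Theta-\Theta_0|<\delta\}}|\nabla\Theta|\,d\mu .
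\]
On the last domain of integration $\|D^2w\|\le t$, so its volume is bounded. By the Cauchy--Schwarz inequality and (\ref{cacc}), $\mu(B_1)\le C+C\mu(B_{2R})^{1/2}$. After translation and dilation this gives, for every $\epsilon>0$,
\[
\mu(B_r(p))\le C_\epsilon r^n+\epsilon\,\mu(B_{2Rr}(p)).
\]

We finish with the usual absorption argument. Let $V$ be the supremum of $\mu(B_r(p))$ over all balls with $B_{4Rr}(p)\subset B_1$. It is finite. For such a ball, $B_{2Rr}(p)$ is covered by $N=N(n,R)$ balls of radius $r/2$ centered in it, and each of these competes in the supremum. Thus $V\le C_\epsilon+\epsilon NV$. Taking $\epsilon=1/(2N)$ bounds $\mu(B_{1/(4R)})$, and the general case follows by translation and dilation.
\end{proof}

\begin{proof}[Proof of Theorem B]
The last assertion follows from the first and (D2). So suppose that $\Theta$ is not constant. Let $\Theta_+=\sup\Theta$ and $\Theta_-=\inf\Theta$. The functions $v_\pm=|\Theta-\Theta_\pm|$ are positive and harmonic.

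\medskip\noindent\emph{Step 1: two cones.}
We have $\Delta\log v_\pm=-|\nabla\log v_\pm|^2$. Test this with a cutoff function, and use Proposition \ref{volume} and the coarea formula. On every dilate of $\Sigma$ we get
\begin{equation}\label{log}
\int_0^\infty\cH^{n-1}(\{v_\pm=s\}\cap B_r)\frac{ds}s=\int_{B_r}|\nabla\log v_\pm|\,d\mu\le Cr^{n-1}.
\end{equation}
Put $\epsilon_j=j^{-1}e^{-j^n}$, and choose $p_j^\pm\in\Sigma$ with $v_\pm(p_j^\pm)\le\epsilon_j/j^2$. Let $\Sigma_j$ be a dilate of $\Sigma$ in which both points lie in $B_{1/j}$. By (\ref{log}) with $r=j$, there are regular values $s_j^\pm\in(\epsilon_j,1/j)$ such that the sets $\Omega_j^\pm=\{v_\pm<s_j^\pm\}\subset\Sigma_j$ satisfy $\cH^{n-1}(\partial\Omega_j^\pm\cap B_j)\le C/j$. So for large $j$, and for every fixed $r$,
\begin{equation}\label{pieces}
\Omega_j^+\cap\Omega_j^-=\emptyset,\quad\cH^{n-1}(\partial\Omega_j^\pm\cap B_r)\to0,\quad\sup_{\Omega_j^\pm}|\Theta-\Theta_\pm|\to0 .
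\end{equation}

Along a subsequence, the currents $[\Omega_j^\pm]$ converge to locally integral cycles $T_\pm$. The form $\operatorname{Re}(e^{-i\Theta_\pm}dz)$ has comass one, and it restricts to $1-o(1)$ times the volume form of $\Omega_j^\pm$. Hence it calibrates $T_\pm$, and the volume measures of $\Omega_j^\pm$ converge to $\|T_\pm\|$. In particular $T_\pm$ are area minimizing and their tangent planes are Lagrangian.

To see that $T_\pm\ne0$, we use a Gaussian weight as in Huisken's monotonicity formula \cite{hu}. Fix a sign, and put $p=p_j^\pm$ and $\rho_\tau=(4\pi\tau)^{-n/2}e^{-|z-p|^2/(4\tau)}$. On $\Sigma_j$,
\[
\partial_\tau\rho_\tau-\Delta\rho_\tau=\Big(\frac{|(z-p)^\perp|^2}{4\tau^2}+\frac{\la H,z-p\ra}{2\tau}\Big)\rho_\tau\ge-\frac{|H|^2}4\rho_\tau .
\]
The function $f=e^{-jv_\pm/\epsilon_j}$ satisfies $\Delta f=(j/\epsilon_j)^2|H|^2f\ge|H|^2f/4$. So $\int f\rho_\tau$ is nondecreasing in $\tau$; Proposition \ref{volume} justifies the integration by parts. Comparing $\tau\to0$ with $\tau=1$ gives
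\[
e^{-1/j}\le f(p)\le\int_{\Sigma_j}f\rho_1\le\int_{\Omega_j^\pm}\rho_1+Ce^{-j}.
\]
Proposition \ref{volume} also controls the tails of the last integral uniformly in $j$. Hence $T_\pm\ne0$.

Now pass to tangent cones of $T_+$ and $T_-$ at infinity, along a common sequence of scales. They are nonzero by the monotonicity formula. By a diagonal argument, they are again limits of subsets of dilates of $\Sigma$ satisfying (\ref{pieces}). We may therefore assume that $T_\pm$ are cones. Put $Z=\operatorname{spt}T_+\cup\operatorname{spt}T_-$. Every point of $Z$ is a limit of points of $\Sigma_j$.

\medskip\noindent\emph{Step 2: the case $Z\cap\{x=0\}=\{0\}$.}
Here $|y|/|x|$ is bounded on $Z\setminus\{0\}$. So for some $\sigma_0\in(0,1/(2t))$ the maps $\pi_\sigma=x+\sigma y$ are proper on $Z$, uniformly for $|\sigma|\le\sigma_0$. By the constancy theorem and the homotopy formula, $(\pi_\sigma)_\#T_\pm=q_\pm[\R^n]$ with integers $q_\pm$ independent of $\sigma$.

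If $\Theta_+\ge\Theta_0$, then $D^2w\ge-t$ on $\Omega_j^+$ for large $j$, by Proposition \ref{tangent}. The signed Jacobian of $\pi_{\sigma_0}$ on $\Omega_j^+$, taken with respect to the induced volume, then has a positive lower bound independent of $j$. Since $T_+\ne0$, this gives $q_+\ge1$. If $\Theta_+<\Theta_0$, use $\pi_{-\sigma_0}$ instead. In the same way $q_-\ge1$.

On the other hand, $\pi_0=x$ is injective on $\Sigma_j$, and $\Omega_j^\pm$ are disjoint. Let $\varphi\ge0$ be a test function on $\R^n$. Let $0\le\psi\le1$ be a cutoff function on $\C^n$ that equals $1$ near $Z\cap\{x\in\operatorname{spt}\varphi\}$. Then
\[
(q_++q_-)\int\varphi\,dx=\lim_j\int_{\Omega_j^+\cup\Omega_j^-}\psi\,\varphi(x)\,dx^1\wedge\dots\wedge dx^n\le\int\varphi\,dx,
\]
a contradiction.

\medskip\noindent\emph{Step 3: the case in which $Z$ contains a vector $\nu=(0,e)$ with $|e|=1$.}
Let $a,b\in Z$, and let $c=s\nu\in Z$ with $s$ large. Proposition \ref{stable}, applied to approximating points of $\Sigma_j$, gives $Q(c-a)Q(c-b)\ge0$. Since $Q(c-a)=Q(a)-s\la x_a,e\ra$, letting $s\to\infty$ shows that $x_e$ does not change sign on $Z$. A linear function has mean zero on the unit ball of a stationary cone, so $x_e=0$ on $Z$. Every Lagrangian plane in $\{x_e=0\}$ contains $\nu$. By the homotopy formula, $T_\pm$ and $Z$ are invariant under translation along $\nu$.

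Next let $a,b,c,d$ be any points of $Z$. Replace $c,d$ by $c+s\nu$, $d+s\nu$ with $s$ large. This changes neither $Q(c-a)$ nor $Q(d-b)$. Take approximating points of $\Sigma_j$, and apply Proposition \ref{stable} to the triples $(a_j,b_j,c_j)$ and $(c_j,d_j,b_j)$. It shows that $Q(c_j-a_j)$, $Q(c_j-b_j)$ and $Q(d_j-b_j)$ have the same sign. Hence $Q(c-a)Q(d-b)\ge0$.

Thus $Q\ge0$ on all chords of $Z$, or $Q\le0$ on all of them. As in Minty's description of monotone sets, one of $x+y$ and $x-y$ is then a $1$-Lipschitz function of the other on $Z$. So $Z$ lies in an entire Lipschitz graph $\Gamma$ over an $n$-plane. The constancy theorem gives $T_\pm=q_\pm[\Gamma]$ with integers $q_\pm\ne0$.

By Proposition \ref{proj}(c) and Lebesgue's differentiation theorem, there are $F\in\mathcal F$ and a ball $U=B_r(p)$ with $F_\#[\Gamma\cap U]\ne0$. By slicing, we can choose the radius and a subsequence so that $[\Omega_j^\pm\cap U]\to q_\pm[\Gamma\cap U]$ in the flat norm. For $n$-currents in $\R^n$, flat convergence is $L^1$ convergence of the multiplicities. Therefore the measure of
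\[
X_j=F(\Omega_j^+\cap U)\cap F(\Omega_j^-\cap U)
\]
is bounded away from zero for large $j$.

If $F$ is of the first kind, then $X_j$ is empty, a contradiction. Let $F$ be of the second kind, and let $(\xi,\tau)\in X_j$. By Proposition \ref{proj}(b), an arc of $\gamma_\xi$ in $B_{Rr}(p)$ joins $\Omega_j^+$ to $\Omega_j^-$. Hence $\xi\in\Pi(\partial\Omega_j^+\cap B_{Rr}(p))$. Since $\tau$ ranges over a bounded interval, (\ref{pieces}) gives $|X_j|\to0$. This contradiction shows that $\Theta$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (\ref{wy}). If $\lambda_i\lambda_j<0$ and $|\lambda_i|\le|\lambda_j|$, then $2|\lambda_i\lambda_j|\le3+|\lambda_i\lambda_j|$. So $D^2u\in\Xi_3$. By Theorem B, $\Sigma$ is special Lagrangian, and by (D1) it is affine.

Now let $n\le4$ and $D^2u\in\Xi_K$. By Theorem B, $\Theta$ is constant and $D^2u$ is bounded. A tangent cone at infinity is then the gradient graph of a $C^{1,1}$ solution of the special Lagrangian equation, homogeneous of degree two. For $n\le4$, every $C^{1,1}$ solution is smooth. This rests on Nadirashvili--Vl\u{a}du\c{t} \cite{nv} and is contained in \cite[Theorem 1.1]{bos}. So the cone is a plane of multiplicity one, and $\Sigma$ is affine by the monotonicity formula.
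\end{proof}

We turn to the further region mentioned in the introduction. Let $D_0=1.8365\ldots$ be the root of $1+2D\cot D=0$ in $(\pi/2,\pi)$.

\vskip 10pt \noindent {\bf Theorem C} {\it Let $\Sigma$ satisfy the hypotheses of Theorem B for some $K$ and $S$. If $|\theta_i-\theta_j|\le D_0$ everywhere for all $i,j$, then $\Sigma$ is affine.} \vskip 10pt

\begin{proof}[Proof of Theorem C]
By Theorem B, $\Theta$ is constant. By Proposition \ref{tangent}, $D^2u$ is then bounded on one side. A rotation $z\mapsto e^{i\phi}z$, as in \cite{y}, turns $\Sigma$ into an entire graph of bounded slope and adds $\phi$ to every $\theta_i$. So we may assume that $D^2u$ is bounded.

In place of the logarithm of the Jacobian used in \cite{tw}, consider the smooth function $\Phi=\frac12\sum\theta_i^2$. At a point where $D^2u$ is diagonal, the second fundamental form is $h_{ijk}=u_{ijk}\cos\theta_i\cos\theta_j\cos\theta_k$, and $\Delta=\sum_k\cos^2\theta_k\,\partial_k^2$. Differentiating $\Theta=\text{constant}$ twice gives
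\[
\Delta u_{ii}=(1+\lambda_i^2)\sum_{j,k}(\lambda_j+\lambda_k)h_{ijk}^2 .
\]
The formula for the second derivative of a trace function then yields
\begin{equation}\label{phi}
\begin{split}
\Delta\Phi&=\sum_{i,j,k}\Big(\theta_i\lambda_j+\theta_j\lambda_i+\frac{\theta_i(1+\lambda_j^2)-\theta_j(1+\lambda_i^2)}{\lambda_i-\lambda_j}\Big)h_{ijk}^2\\
&=\sum_{i,j,k}f(\theta_i-\theta_j)h_{ijk}^2,
\end{split}
\end{equation}
where $f(s)=s\cot s$ and the quotients are extended by continuity.

Symmetrize in $i,j,k$. Let $\alpha,\beta\ge0$ be the gaps between the three angles in increasing order. Since $f$ is decreasing and strictly concave on $[0,\pi)$ and $f(0)=1$, the coefficient of $h_{ijk}^2$ is
\[
\tfrac13\big(f(\alpha)+f(\beta)+f(\alpha+\beta)\big)\ge\tfrac13\big(1+2f(\alpha+\beta)\big)\ge0 .
\]
It vanishes only if $\{\alpha,\beta\}=\{0,D_0\}$. So $\Phi$ is subharmonic on any smooth special Lagrangian graph satisfying the angle condition.

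We claim that $h=0$ on any open set where $\Phi$ is constant. Otherwise, take a smaller open set on which $h\ne0$ and the eigenvalues have constant multiplicities. There $\theta_{\max}-\theta_{\min}=D_0$. Moreover $h_{ijk}$ vanishes unless two indices belong to one extreme eigenspace and the third to the other. For $i,j$ in the same eigenspace, $h_{ijk}=\delta_{ij}\nabla_k\theta_i$. If $k$ belongs to the top eigenspace, then $\nabla_k\theta_{\min}=\nabla_k\theta_{\max}=h_{kkk}=0$, and so $h_{ijk}=0$ for $i,j$ in the bottom eigenspace. The same holds with top and bottom exchanged. Thus $h=0$, which proves the claim.

Suppose that $\Sigma$ is not affine, and choose $p_j$ with $\Phi(p_j)\to\sup\Phi$. Let $\epsilon_0$ be a small constant for which Allard's theorem applies. There is a radius $r_j$ at which the density ratio of $\Sigma$ about $p_j$ equals $1+\epsilon_0$, since otherwise Allard's theorem would make $\Sigma$ affine. A subsequence of $(\Sigma-p_j)/r_j$ converges to an area minimizing entire Lipschitz graph $M$. Its density ratio at radius $2$ is at least $1+\epsilon_0$, so $M$ is not a plane.

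By Allard's theorem the convergence is smooth near $0$, and $\Phi$ has a local maximum at $0\in M$. By the strong maximum principle and the claim, $M$ is flat near $0$. The singular set of an area minimizing integral $n$-current has Hausdorff dimension at most $n-2$ \cite{al}. Hence the regular part of $M$ is connected and dense. It is also real analytic, so $M$ is a plane, a contradiction.
\end{proof}

The region of Theorem C contains $\Xi_1$. It also contains the matrices $\pm\operatorname{diag}(s,-\frac14,0,\dots,0)$ for all $s>0$, which violate (\ref{wy}) for $s\ge7$. It does not contain the whole region (\ref{wy}). We do not know whether Theorem C remains true without the assumption $D^2u-S\in\Xi_K$.

\begin{thebibliography}{99}

\bibitem{al} F. J. Almgren, Jr., \emph{Almgren's Big Regularity Paper}, World Scientific, 2000.

\bibitem{ar} V. I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

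\bibitem{bos} A. Bhattacharya, G. Orriols and A. Skorobogatova, \emph{Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.

\bibitem{bg} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

\bibitem{cgl} M. Cobo, C. Gutierrez and J. Llibre, \emph{On the injectivity of $C^1$ maps of the real plane}, Canad. J. Math. 54 (2002), 1187--1201.

\bibitem{d} Q. Ding, \emph{Liouville type theorems and Hessian estimates for special Lagrangian equations}, Math. Ann. 386 (2023); arXiv:1912.00604.

\bibitem{hl} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{jx} J. Jost and Y. L. Xin, \emph{A Bernstein theorem for special Lagrangian graphs}, Calc. Var. Partial Differential Equations 15 (2002), 299--312.

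\bibitem{m} C. Mese, \emph{The Bernstein problem for complete Lagrangian stationary surfaces}, Proc. Amer. Math. Soc. 129 (2001), 573--580.

\bibitem{nv} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Homogeneous solutions of fully nonlinear elliptic equations in four dimensions}, Comm. Pure Appl. Math. 66 (2013), 1653--1662.

\bibitem{oh} Y.-G. Oh, \emph{Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. 212 (1993), 175--192.

\bibitem{s} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{tw} M.-P. Tsui and M.-T. Wang, \emph{A Bernstein type result for special Lagrangian submanifolds}, Math. Res. Lett. 9 (2002), 529--535; arXiv:math/0201215.

\bibitem{w} M. Warren, \emph{A Liouville property for gradient graphs and a Bernstein problem for Hamiltonian stationary equations}, Manuscripta Math. 150 (2016); arXiv:1505.04152.

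\bibitem{wy} M. Warren and Y. Yuan, \emph{A Liouville type theorem for special Lagrangian equations with constraints}, Comm. Partial Differential Equations 33 (2008), 922--932.

\bibitem{y} Y. Yuan, \emph{A Bernstein problem for special Lagrangian equations}, Invent. Math. 150 (2002), 117--125.

\end{thebibliography}

\end{document}
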